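\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\BE}{{\mathbb{E}}}
\newcommand{\BN}{{\mathbb{N}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CG}{{\mathcal{G}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\numberwithin{equation}{section}
\title{Uniqueness of the infinite cluster in SINR percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the signal-to-interference-plus-noise ratio (SINR) graph, two points of a
Poisson process in $\BR^d$ are joined when each can hear the other above the
combined signal of all remaining points. The degrees are bounded, every edge
depends on the whole process, and an additional point can create connections
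as well as destroy them.

We prove that for every $d\geq 2$ and all values of the parameters, critical
ones included, this graph has at most one infinite cluster. The result holds
for a class of path-loss functions of unbounded support which contains the
usual bounded and singular power laws and the exponential function.

We also show that the infinite cluster has one end, and that the percolation
probability is continuous in the interference factor below its critical value.
\end{abstract}

\section{Introduction}

Gilbert's model of a wireless network \cite{Gilbert} takes a homogeneous
Poisson process $\eta$ of intensity $\lambda>0$ in $\BR^d$ and links any two
points within a fixed distance of each other. A basic fact about this graph is
that it has at most one infinite cluster (see \cite{MR}, Chapter 3). Thus, any
two users who can reach far into the network can also reach each other.

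Gilbert's model ignores interference. The standard way of including it is due
to Dousse, Baccelli and Thiran \cite{DBT}. Fix a non-increasing
{\em path-loss function} $l:(0,\infty)\to(0,\infty)$, a noise level $N\geq 0$,
an interference factor $\gamma>0$ and a threshold $\tau>0$. For distinct
$x,y\in\eta$, write $x\to y$ if
\begin{equation}\label{eqn:sinr}
l(|x-y|)>\tau\Big(N+\gamma\sum_{z\in\eta\setminus\{x,y\}}l(|z-y|)\Big).
\end{equation}
The {\em SINR graph} $\CG(\eta)$ has vertex set $\eta$, with an edge between
$x$ and $y$ when $x\to y$ and $y\to x$. Its connected components are called
{\em clusters}.

For bounded integrable path loss and $d=2$, Dousse, Franceschetti, Macris,
Meester and Thiran \cite{DFMMT} proved that there is an infinite cluster for
small $\gamma>0$ whenever the Gilbert graph obtained at $\gamma=0$ is
supercritical. T\'obi\'as \cite{Tobias} proved percolation in higher dimensions
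and for Cox processes, and Jahnel and T\'obi\'as \cite{JT} excluded it when the
parameters force all degrees to be at most two. By ergodicity, the number of
infinite clusters is an almost sure constant, possibly infinite
(\cite{Tobias}, Section 2.2). To our knowledge, this constant has not
previously been determined in the percolating phase, even in the plane.

The usual approach to uniqueness is that of Burton and Keane \cite{BK}. It has
been adapted to nearest neighbour graphs \cite{HM} and to secrecy graphs
\cite{SH}, and Panagiotis and Stauffer \cite{PS} have treated a class of
monotone models without insertion tolerance. Such proofs need a way to join two
clusters by changing the configuration in a bounded region, and here the SINR
graph presents two obstacles. The first is that any change alters
\eqref{eqn:sinr} for every pair of points in space. The second and more serious
one is that no configuration obviously joins anything. Filling a region with
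points cuts it off from its surroundings, and even a thin chain of new points
may break the path to which it is attached.

\medskip

We make the following assumptions, in which $l$ is Lipschitz on $[r,\infty)$ for
every $r>0$ and statements about $l'$ hold almost everywhere.
\begin{itemize}
\item[(A1)] As $r\to\infty$, we have $l(r)=O(r^{-d-\delta})$ for some
$\delta>0$, and $-l'(r)\geq\exp(-o(r^d))$.
\item[(A2)] Either $l$ is Lipschitz on $(0,1]$, or there are $\alpha,c,C>0$ such
that $l(r)\geq cr^{-\alpha}$ and $|l'(r)|\leq Cr^{-\alpha-1}$ on $(0,1]$.
\item[(A3)] The function $\phi(t):=-e^tl'(e^t)$ is log-concave on $\BR$ (it is
allowed to vanish).
\end{itemize}
Differentiation shows that these hold for
\[
\min(1,r^{-\alpha}),\qquad (1+r)^{-\alpha},\qquad (1+r^\alpha)^{-1},
\qquad r^{-\alpha},\qquad e^{-cr},
\]
where $\alpha>d\geq 2$ and $c>0$. Our main result is the following.

\begin{theorem}\label{thm:unique}
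Let $d\geq 2$ and assume {\rm (A1)--(A3)}. For all $\lambda,\gamma,\tau>0$ and
$N\geq 0$, the graph $\CG(\eta)$ has almost surely at most one infinite cluster.
\end{theorem}
\noindent
{\bf Remark:} There is no smallness condition on $\gamma$, and the parameters
may be critical. On the other hand, we do not cover every path-loss function
allowed in \cite{Tobias}. In particular, (A1) excludes bounded support. We
return to the role of the assumptions after the proof.

\medskip

The theorem will be deduced from a statement about the shape of infinite
clusters.

\begin{definition}
The number of {\em ends} of an infinite cluster is the supremum, over finite
sets $S$ of vertices, of the number of infinite components left when $S$ is
removed from it.
\end{definition}

\begin{theorem}\label{thm:ends}
Under {\rm (A1)}, almost surely every infinite cluster of $\CG(\eta)$ has
exactly one end.
\end{theorem}

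Finally, fix $\lambda,\tau$ and $N$, let $\theta(\gamma)$ be the probability
that the origin $o$ lies in an infinite cluster of $\CG(\eta\cup\{o\})$, and put
$\gamma_c:=\sup\{\gamma:\theta(\gamma)>0\}$.

\begin{theorem}\label{thm:cont}
Under the assumptions of Theorem \ref{thm:unique}, the function $\theta$ is
continuous on $(0,\gamma_c)$.
\end{theorem}

Several ingredients of the proofs come from earlier work. Severo \cite{Severo}
replaced finite energy, for smooth Gaussian fields, by the fact that an
integrable perturbation has only finitely many effects on connectivity, and
Lemma \ref{lemma:finite} is an analogue of this. Broman and Meester \cite{BM}
used the observation that deleting Poisson points strictly lowers a shot noise
field of unbounded range everywhere, which we need in the quantitative form
\eqref{eqn:slack}. Local modifications are combined with mass transport in
\cite{JT}, and uniqueness is derived from a property close to one-endedness in
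\cite{CL}. The main new step is Proposition \ref{prop:join}, which joins two
arbitrary infinite paths by a chain built from their own edges.

\medskip

Section \ref{sec:local} describes what happens when finitely many points are
added or deleted. Theorem \ref{thm:ends} is proved in Section \ref{sec:ends},
and Theorems \ref{thm:unique} and \ref{thm:cont} in Section \ref{sec:unique}.

\section{Local modifications of the graph}\label{sec:local}

We write $B(x,r)$ for the closed ball of radius $r$ about $x$, and
$B_r:=B(o,r)$. Put
\[
I(y):=\sum_{z\in\eta\setminus\{y\}}l(|z-y|),\qquad
a:=\frac{\tau N}{1+\tau\gamma},\qquad b:=\frac{\tau\gamma}{1+\tau\gamma}.
\]
Then \eqref{eqn:sinr} is equivalent to
\begin{equation}\label{eqn:arrow}
l(|x-y|)>a+bI(y).
\end{equation}
Let $k:=\lfloor 1/b\rfloor\geq 1$. If $x\to y$, then at most $k$ points
$z\neq y$ satisfy $|z-y|\leq|x-y|$, since each contributes at least $l(|x-y|)$
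to $I(y)$. Hence $x$ is among the $k$ nearest neighbours of $y$, and degrees are
at most $k$ (see \cite{DBT,Tobias}). We call a set of $k+1$ points a {\em clump}
if its diameter is smaller than its distance to the other points of the
configuration. By the above, no edge leaves a clump.

We begin with a standard property of the Poisson process (compare \cite{HS}).

\begin{lemma}\label{lemma:null}
Let $E$ be a measurable set of configurations with $\BP(\eta\in E)=0$. Almost
surely, for every finite $F\subset\eta$ and every $n\geq 1$, the set of
$(z_1,\ldots,z_n)$ such that $(\eta\setminus F)\cup\{z_1,\ldots,z_n\}\in E$ has
Lebesgue measure zero.
\end{lemma}
\noindent
{\bf Proof.}
The multivariate Mecke equation (\cite{LP}, Chapter 4) gives
$\BP(\eta\cup\{z_1,\ldots,z_n\}\in E)=0$ for almost every $(z_1,\ldots,z_n)$.
Sum the Lebesgue measure in the statement over all $F$ of a given size. By a
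second application of the same equation, this sum has expectation zero.
\fbox{}\\

By a {\em modification} of $\eta$ we mean a configuration obtained by deleting
and adding finitely many points.

\begin{lemma}\label{lemma:finite}
Assume {\rm (A1)}. Almost surely, for all $r,n$ there is $r'>r$ with the
following property. If $\eta'$ differs from $\eta$ by at most $n$ points, all in
$B_r$, then for every $y\in\eta\setminus B_{r'}$ the set $\{x:x\to y\}$ is the
same in $\eta$ and $\eta'$. In particular, every modification changes only
finitely many edges.
\end{lemma}
\noindent
{\bf Proof.}
Let $r_1<r_2<\cdots$ be the distances from a point $y$ to the points of
$\eta\setminus\{y\}$, and let
\[
Z_j(y):=l(r_j)-a-b\sum_{i\geq 1}l(r_i).
\]
We first show that for deterministic $y$,
\begin{equation}\label{eqn:anti}
\BP(|Z_j(y)|\leq t)\leq Ct\qquad(t>0,\ j\leq k).
\end{equation}
Let $2\beta$ be $\lambda$ times the volume of the unit ball, and choose $r_*$ so
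that $-l'(r)\geq e^{-\beta r^d}$ for $r\geq r_*$. The numbers $r_i^d$ form a
Poisson process of rate $2\beta$. Let $u:=\max(r_k,r_*)$, and let $s<s'$ be the
two smallest distances exceeding $u$. Given all distances other than $s$, the
variable $s^d$ is uniform on $(u^d,s'^d)$, and $Z_j(y)$ depends on it only
through the term $-bl(s)$. The conditional probability of the event in
\eqref{eqn:anti} is therefore at most
\[
\frac{2t}{b}\cdot\frac{d\,s'^{\,d-1}e^{\beta s'^d}}{s'^d-u^d}.
\]
Here $s'^d-u^d$ is independent of $u$ and has a Gamma distribution of shape $2$
and rate $2\beta$. Also $u^d\leq r_*^d+r_k^d$, where $r_k^d$ has a Gamma
distribution of the same rate. So the second factor has finite expectation,
and \eqref{eqn:anti} follows.

By \eqref{eqn:anti} and the Mecke equation, the expected number of $y\in\eta$
with
\[
\min_{j\leq k}|Z_j(y)|\leq|y|^{-d-\delta/2}\qquad\textrm{or}\qquad r_k\geq|y|/2
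\]
is finite. For any other $y$ far enough from the origin, the $k$ nearest
neighbours are the same in $\eta$ and $\eta'$, and $I(y)$ changes by at most
$nl(|y|/2)<|y|^{-d-\delta/2}$. Hence none of $Z_1(y),\ldots,Z_k(y)$ changes
sign. This proves the first statement. The second follows because a changed
edge has an endpoint in $B_{r'}$ and degrees are bounded.
\fbox{}\\

\section{The number of ends}\label{sec:ends}

Let $U$ be the unit cube. We use the mass transport principle, which states
that
\[
\BE\sum_{x\in\eta\cap U}\sum_{y\in\eta}m(x,y)
=\BE\sum_{y\in\eta\cap U}\sum_{x\in\eta}m(x,y)
\]
when $m\geq 0$ is a translation covariant function of $\eta$, possibly equipped
with i.i.d.\ marks. One consequence is that no covariant rule selects a finite
non-empty subset of an infinite cluster. See \cite{LyP}, Chapter 8, for the
method.

\medskip\noindent
{\bf Proof of Theorem \ref{thm:ends}.}
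Let $\CC(x)$ be the cluster of $x$. For $r\in\BN$, let $S_r(x)$ be the component
of $x$ in the subgraph induced by $\eta\cap B(x,r)$, and let $n_r(x)$ be the
number of infinite components of $\CC(x)\setminus S_r(x)$. If $\CC(x)$ is
infinite, then $n_r(x)$ increases to its number of ends as $r\to\infty$.

Three or more ends are excluded by the counting argument of \cite{BK}. If such
clusters occur, then for some $r$ the points with $n_r(x)\geq 3$ have positive
intensity. We can then choose a family of disjoint sets $S_r(x)\subset B_n$ with
$n_r(x)\geq3$ whose expected size is at least $cn^d$. Contracting each of them
produces a vertex whose removal splits its cluster into at least three infinite
parts. A finite set contains no more such vertices than there are edges leaving
it. But the expected number of edges leaving $B_n$ is $o(n^d)$, since edges only
go to the $k$ nearest neighbours. This is a contradiction.

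To exclude two ends, let $H_r(x)$ be the finite set obtained from $\CC(x)$ by
discarding the infinite components of $\CC(x)\setminus S_r(x)$. Let every
$y\in H_r(x)$ send mass $1/|H_r(x)|$ to $x$. Each point receives total mass $1$,
so almost surely
\begin{equation}\label{eqn:sum}
\sum_{x:\,y\in H_r(x)}\frac{1}{|H_r(x)|}<\infty
\qquad\textrm{for all }y\in\eta,\ r\in\BN.
\end{equation}
We will violate \eqref{eqn:sum} by cutting a two-ended cluster in half.

Suppose that two-ended clusters occur with positive probability. For some $r$,
the points $x$ of such clusters with $n_r(x)=2$ have positive intensity. Give
them i.i.d.\ uniform marks, and {\em keep} those whose mark is smallest within
distance $2r$. The kept points still have positive intensity. Within one
cluster, their sets $S_r(x)$ are disjoint and connected, and each separates the
two ends. They are therefore linearly ordered, with finitely many vertices
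between any two. By mass transport there is no first or last one. So the kept
points of a cluster, if there are any, can be listed in order as
$(x_i)_{i\in\BZ}$. Write $S_i:=S_r(x_i)$.

Let $W_n(x_i)$ be the finite set left of the cluster when the infinite
components of $\CC(x_i)\setminus(S_{i-n}\cup S_{i+n})$ are discarded. A vertex
belongs to $W_n(x_i)$ for at most $2n+1$ values of $i$, so
\[
\BE\sum_{x\in U\textrm{ kept}}|W_n(x)|\leq(2n+1)\lambda.
\]
By Fatou's lemma, almost surely $\liminf_n|W_n(x)|/n<\infty$ for every kept $x$.
Since $|W_n(x)|$ increases with $n$, the sums
$\sum_{n/2\leq j\leq n}1/|W_j(x)|$ do not tend to zero, and hence
\begin{equation}\label{eqn:diverge}
\sum_{n\geq 1}\frac1{|W_n(x)|}=\infty.
\end{equation}

Take a cluster containing kept points, and add $k$ points very close to each
vertex of $S_0$, so that each of these vertices belongs to a clump. This works
for a non-empty open set of positions. In the new configuration $\eta'$, all
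new edges lie within the clumps, because the interference at old points has
increased. By Lemma \ref{lemma:finite}, only finitely many edges are lost.
Choose $n_0\geq1$ so that no lost edge touches $S_{n_0}$ or the infinite
component beyond it, and fix $y\in S_{n_0}$.

Let $n>n_0$. In $\CG(\eta')$, the set $S_r(x_n)$ is still $S_n$, and the
infinite component beyond it is intact. The cluster of $x_n$ contains $y$ and
lies entirely on one side of $S_0$. Consequently, the set $H_r(x_n)$ computed in
$\eta'$ contains $y$ and is contained in $W_n(x_0)$. By \eqref{eqn:diverge},
statement \eqref{eqn:sum} fails for $\eta'$. This contradicts Lemma
\ref{lemma:null}.
\fbox{}\\

\section{Uniqueness}\label{sec:unique}

From now on we assume (A1)--(A3) and $d\geq2$. A {\em ray} is a self-avoiding
path which is infinite in one direction. Most of this section is devoted to the
following statement.

\begin{proposition}\label{prop:join}
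Almost surely, for any two disjoint rays $P_1,P_2$ in $\CG(\eta)$, there are a
finite set $F\subset\eta$ and a non-empty open set of tuples
$(z_1,\ldots,z_n)$ for which $\CG((\eta\setminus F)\cup\{z_1,\ldots,z_n\})$
contains a doubly infinite path through all but finitely many vertices of $P_1$
and $P_2$.
\end{proposition}

Here is an outline of the proof. We delete everything but the two rays from a
ball whose radius is of order $R$. The inequalities \eqref{eqn:arrow} along the
rays then hold with a margin $R^{-o(1)}$ (Lemma \ref{lemma:Q}). Next we cut off
an initial part of each ray, in such a way that an empty corridor connects the
two loose ends (Lemma \ref{lemma:corridor}). The discarded parts serve as
templates. We keep their edge lengths and slowly turn the edges into the
direction of the corridor. This shortens no distance appreciably, so the margin
covers the change in interference. After a length $R^{o(1)}$, each ray has
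become a straight line of equally spaced points (Lemma \ref{lemma:lead}).
Finally, we guide these two lines through the corridor, passing slowly from one
spacing to the other.

\medskip

For the last step we need the margin of an infinite line with spacing $r$,
which is
\[
f(r):=l(r)-a-2b\sum_{m\geq 1}l(mr).
\]

\begin{lemma}\label{lemma:unimodal}
If $0<r_1\leq r\leq r_2$, then $f(r)\geq\min(f(r_1),f(r_2))$.
\end{lemma}
\noindent
{\bf Proof.}
The function $t\mapsto f(e^t)$ is locally absolutely continuous, with derivative
\[
-\phi(t)+2b\sum_{m\geq 1}\phi(t+\log m).
\]
By (A1) and (A3), there is $t_0\geq-\infty$ such that $\phi$ vanishes to the
left of $t_0$ and is positive to the right. The derivative is non-negative for
$t<t_0$. For $t>t_0$, each ratio $\phi(t+\log m)/\phi(t)$ is non-increasing by
log-concavity. So the derivative never passes from negative to positive values.
\fbox{}\\

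In what follows, $R$ is an integer tending to infinity. Constants may depend on
the realization and on the rays, but not on $R$.

\begin{lemma}\label{lemma:Q}
Almost surely, there are integers $Q=Q(R)\to\infty$ with $Q=R^{o(1)}$ such that,
for large $R$ and all $y\in B_{R^2}$:
\begin{itemize}
\item[(i)] $B(y,3)$ contains at most $Q$ points of $\eta$;
\item[(ii)] $B(y,D)$ contains a clump, where $D=D(R)\leq Q$ and $bl(D)\geq 1/Q$;
\item[(iii)] if $y\in\eta$, then all edges at $y$ have length at most $Q$;
\item[(iv)] if $y$ belongs to an infinite cluster, then $I(y)\leq Q$.
\end{itemize}
\end{lemma}
\noindent
{\bf Proof.}
The Poisson tail bound and the Borel--Cantelli lemma give (i) with $\log R$ in
place of $Q$. With positive probability, a unit cube contains exactly $k+1$
points, all within distance $1/10$ of its centre, and these form a clump.
Disjoint cubes are independent, so for large $C$ we may take
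$D=C(\log R)^{1/d}$ in (ii). By (A1), $l(D)\geq l(D)-l(D+1)\geq R^{-o(1)}$.
Part (iii) follows, since the $k$ nearest neighbours of $y$ lie in $B(y,D)$.

For (iv), fix $t>0$. The probability that $B_{2R^2}$ contains $m+1$ points
forming a set of diameter at most $R^{-t}$ is $O(R^{2d-tdm})$. This is summable
if $m$ is large, so for large $R$ there is no such set. Take a self-avoiding
path $y=y_0,\ldots,y_m$ with edge lengths $g_1,\ldots,g_m$. Then
$I(y_i)\geq l(g_i)>bI(y_{i-1})$ for each $i$, and some $g_i$ is at least
$R^{-t}/m$. Hence
\[
I(y)\leq b^{-m}l(R^{-t}/m)=O(R^{t\alpha})
\]
by (A2), with $\alpha=0$ if $l$ is bounded. As $t$ is arbitrary, (iv) follows.
\fbox{}\\

Fix a realization for which Lemmas \ref{lemma:finite} and \ref{lemma:Q} hold and
$|\eta\cap B_r|=O(r^d)$. Fix two disjoint rays, and let $P$ be the set of their
vertices. For $x\in P$, let $g(x)$ be the greatest length of a ray edge at $x$.
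Clumps do not meet $P$, so \eqref{eqn:arrow} and part (ii) give
\begin{equation}\label{eqn:slack}
l(g(x))>a+b\sum_{z\in P\setminus\{x\}}l(|z-x|)+\frac1Q
\qquad(x\in P\cap B_{R^2}).
\end{equation}
By (A2), there is $C_0\geq1$ such that, for large $R$,
\begin{equation}\label{eqn:lip}
|l(r')-l(r)|\leq Q^{C_0}|r'-r|
\qquad\textrm{if }l(r)\leq Q\textrm{ and }|r'-r|\leq Q^{-C_0}.
\end{equation}
If $l$ is bounded, we put $l(0):=l(0+)$ and count coinciding points with
multiplicity during the construction. If $l$ is unbounded, we take $C_0$ so
large that $r'\geq r/2$ in \eqref{eqn:lip}. We will use the scales
\[
\rho:=Q^{2+3/\delta},\qquad \kappa:=Q^{-C_0-3}\rho^{-d},\qquad
\epsilon:=\frac{\kappa}{10Q\rho},\qquad T:=\frac{(3\rho)^4}{\epsilon^3},
\qquad L:=T^4.
\]
Each of these and its reciprocal is at most $R^{o(1)}$. Interference from
beyond distance $\rho$ will be negligible, as will errors of size $\kappa$ in
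shorter distances. The next definition is designed to exploit this.

\begin{definition}\label{def:fit}
A {\em pattern} consists of a length $g$ and a family of distances $(r_i)$ such
that $l(g)\leq Q$, all $l(r_i)\leq Q$, at most $12Q$ of the $r_i$ lie in
$(0,3]$, and
\[
l(g)\geq a+b\sum_il(r_i)+\frac1{2Q}.
\]
A vertex $u$ of a path {\em fits} the pattern if the path edges at $u$ have
length at most $g+\kappa$, and the other path vertices $u'\in B(u,\rho)$ can be
given distinct labels $i(u')$ with $|u'-u|\geq r_{i(u')}-\kappa$.
\end{definition}

By Lemma \ref{lemma:Q} and \eqref{eqn:slack}, every $x\in P\cap B_{R^2}$ gives
rise to a pattern, consisting of $g(x)$ and the distances from $x$ to the other
points of $P$. We call it {\em the pattern of $x$}.

We now find the corridor. Some care is needed, since the two rays may run side
by side and may leave little room outside a given ball.

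\begin{lemma}\label{lemma:corridor}
For large $R$, there are vertices $v_i\in P_i\setminus B_{R/2}$ and a polygonal
line in $B_{1100R}$ from $v_1$ to $v_2$, with three or four sides and length at
least $R$, having the following properties. Let $P^+$ consist of $v_1$, $v_2$
and all later vertices of the rays.
\begin{itemize}
\item[(a)] All sides have length at least $L$, non-adjacent sides are at
distance at least $L$, and adjacent sides meet at an angle of at least $1/11$.
\item[(b)] If $[v_i,c_i]$ is the side ending at $v_i$, then the open ball with
centre $c_i$ and radius $|c_i-v_i|$ does not meet $P^+$.
\item[(c)] The remaining sides are at distance at least $L$ from $P^+$.
\end{itemize}
\end{lemma}
\noindent
{\bf Proof.}
Let $t_i$ be the last vertex of $P_i$ in $B_R$, so that $|t_i|\geq R-Q$. Let $A$
be the set of vertices that come after $t_1$ or $t_2$ on their rays, and pick
$z\in A$ with $1000R\leq|z|\leq1001R$. Since $d\geq 2$, some unit vector $e$
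makes an angle of at least $\pi/6$ with each of the three lines $\BR t_1$,
$\BR t_2$ and $\BR z$. Put $q:=10Re$. The line through $q$ and $z$ is at
distance at least $|q||z|/(2|q-z|)\geq4R$ from $o$. In particular, the angle
between $[q,o]$ and $[q,z]$ has sine at least $2/5$.

Move from $o$ to $q$ and then towards $z$, stopping at the first point $c$ whose
distance to $A$ equals $L$. If $c$ lies on the second leg and $|c-q|<10L$,
replace $c$ by $q$. Let $w$ be a point of $A$ closest to $c$. Then $|w-c|=L$,
except that $L\leq|w-c|\leq11L$ if $c$ was replaced. By symmetry, suppose that
$w\in P_2$. We take $v_1:=t_1$ and $v_2:=w$. The polygonal line runs from $t_1$
to $o$, follows our route to $c$, and ends with $[c,w]$.

Our route stays at distance at least $L$ from $A$ and at least $R/3$ from $t_1$.
Since $P^+\subset A\cup\{t_1\}$ and $A\cap B_R=\emptyset$, this gives (b) and
(c). Also $|c|\geq R-11L$, and the bounds on the lengths follow.

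The angles at $o$ and $q$ were bounded above. The side preceding $[c,w]$ is
longer than $|w-c|$ and is at distance at least $L\geq|w-c|/11$ from $w$, so the
angle at $c$ is at least $1/11$. As for non-adjacent sides, $[t_1,o]$ is at
distance at least $R/3$ from $c$ and at least $3R$ from the second leg. If there
are four sides, then $|w-c|=L$ and $c$ is at distance at least $4L$ from
$[o,q]$. This proves (a).
\fbox{}\\

We next straighten the discarded part of each ray. Let $v$ be one of the $v_i$,
and let $\nu$ be the unit vector pointing from $v_i$ to $c_i$. We call
$(x-v)\cdot\nu$ the {\em height} of $x$, and write $e^\perp$ for the component
of a vector $e$ orthogonal to $\nu$. Let $y_0=v,y_1,y_2,\ldots$ be the vertices
of the ray read {\em backwards} from $v$, and put
\[
e_j:=y_j-y_{j-1},\qquad g_j:=|e_j|,\qquad \sigma_j:=g_1+\cdots+g_j.
\]
We only use indices with $\sigma_j\leq3T$. The backward path is much longer than
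this, because $|v|\geq R/2$.

\medskip\noindent
{\bf Claim:} There is an index $p$ with $T+3\rho\leq\sigma_p\leq2T$ such that
$\mu:=g_p$ satisfies
\begin{equation}\label{eqn:nearmax}
g_j\leq\mu+\epsilon\qquad\textrm{whenever }|\sigma_j-\sigma_p|\leq3\rho.
\end{equation}

Indeed, divide $[T,\infty)$ into blocks of length $3\rho$, and give each block
the largest $g_j$ with $\sigma_j$ in that block as its value. Start at the block
containing $3T/2$, and move to a neighbouring block as long as this raises the
value by more than $\epsilon$. The values lie in $(0,Q]$, so we stop within
$Q/\epsilon$ moves, having travelled a distance $o(T)$. A longest edge of the
final block proves the claim.

\medskip

We have $\mu\geq1/(2Q)$, for otherwise \eqref{eqn:nearmax} would put the $Q+1$
points $y_p,\ldots,y_{p+Q}$ in $B(y_p,1)$. Induction on $m$ in
\eqref{eqn:nearmax} then shows that
\begin{equation}\label{eqn:steps}
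|\sigma_{i\pm m}-\sigma_i|\leq m(\mu+\epsilon)\leq m\mu+\kappa
\qquad\textrm{if }|\sigma_i-\sigma_p|\leq\rho\textrm{ and }0\leq m\mu\leq\rho.
\end{equation}

For $s\in[0,1]$, define a map which preserves the length of each vector by
\[
\Phi_s(e):=se^\perp+\sqrt{|e|^2-s^2|e^\perp|^2}\;\nu.
\]
The map $\Phi_1$ reflects downward steps upwards, in the spirit of the unfolding
of Hammersley and Welsh \cite{HW}, while $\Phi_0(e)=|e|\nu$. Put
$s_j:=\max(1-\sigma_j/T,0)$ and
\[
y_j^*:=v+\sum_{m=1}^j\Phi_{s_m}(e_m)\quad(0\leq j\leq p),\qquad
y_{p+m}^*:=y_p^*+m\mu\nu\quad(1\leq m\leq\lceil3\rho/\mu\rceil).
\]
We call this sequence the {\em lead} at $v$. It is contained in $B(v,3T)$, and
its heights increase. The two leads are at distance at least $L/2$ from each
other.

\begin{lemma}\label{lemma:lead}
For large $R$ we have $f(\mu)\geq1/(2Q)$, and $y_p^*$ has height at least
$2T/3$. Moreover, among the points of $P^+$ and the two leads:
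\begin{itemize}
\item[(a)] each $x\in P^+\cap B_{R^2}$ fits its own pattern;
\item[(b)] $y_j^*$ fits the pattern of $y_j$ for $1\leq j<p$;
\item[(c)] $y_{p+j}^*$ fits the pattern of $y_p$ for $0\leq j\mu\leq\rho$.
\end{itemize}
\end{lemma}
\noindent
{\bf Proof.}
The square of the $\nu$-component of $\Phi_s(e)$ is
$(e\cdot\nu)^2+(1-s^2)|e^\perp|^2$. By the Cauchy--Schwarz inequality,
\[
\Phi_s(e)\cdot\Phi_s(\tilde e)\geq s^2e^\perp\cdot\tilde e^\perp
+(e\cdot\nu)(\tilde e\cdot\nu)+(1-s^2)|e^\perp||\tilde e^\perp|
\geq e\cdot\tilde e.
\]
Therefore, for a fixed $s$,
\begin{equation}\label{eqn:expand}
\Big|\sum_{i<m\leq j}\Phi_s(e_m)\Big|\geq|y_j-y_i|.
\end{equation}
We show that the slow variation of $s_m$ hardly affects this. Let $h_j$ be the
height of $y_j^*$. For $0\leq i<j\leq p$ and $\Delta:=\sigma_j-\sigma_i$, we have
\[
h_j-h_i\geq\sum_{i<m\leq j}g_m\sqrt{1-s_m}\geq\int_0^\Delta\sqrt{\min(u/T,1)}\,du.
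\]
This gives $h_p\geq2T/3$. It also shows that
\begin{equation}\label{eqn:Delta}
h_j-h_i\leq2\rho\quad\textrm{implies}\quad
\Delta^2/T\leq(3\rho)^{4/3}T^{-1/3}=\epsilon.
\end{equation}
Compare $y_j^*-y_i^*$ with the sum in \eqref{eqn:expand} for $s=s_{i+1}$. Its
$\nu$-component is at least as large, both being non-negative, and the
orthogonal components differ by at most $\Delta^2/T$. Hence
\begin{equation}\label{eqn:leadlead}
|y_j^*-y_i^*|\geq|y_j-y_i|-\epsilon
\qquad\textrm{if }i,j\leq p\textrm{ and }|y_j^*-y_i^*|\leq\rho.
\end{equation}

Next, suppose that $z\in P^+$ is within distance $\rho$ of $y_j^*$, and let
$\zeta$ be its height. Lemma \ref{lemma:corridor}(b) gives
$\zeta\leq|z-v|^2/(2L)\leq\epsilon$. Thus $h_j\leq2\rho$ and $j<p$. By
\eqref{eqn:Delta} with $i=0$, we get
$|(y_j^*-y_j)^\perp|\leq\sigma_j^2/T\leq\epsilon$. Since
$|(y_j-v)\cdot\nu|\leq h_j$, we also have
\[
|(y_j-z)\cdot\nu|\leq h_j+|\zeta|\leq(y_j^*-z)\cdot\nu+2\epsilon.
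\]
Together these give
\begin{equation}\label{eqn:leadray}
|y_j^*-z|\geq|y_j-z|-3\epsilon.
\end{equation}

Since $\sigma_p\geq T+3\rho$, the points of the lead of height at least
$h_p-\rho$ lie on one line parallel to $\nu$. So if $i<p$, $m\geq0$ and
$|y_{p+m}^*-y_i^*|\leq\rho$, then by \eqref{eqn:steps},
\begin{equation}\label{eqn:line}
|y_{p+m}^*-y_i^*|=\sigma_p-\sigma_i+m\mu
\geq\max\big(|y_{p+m}-y_i|,\,|y_p-y_{i-m}|\big)-\kappa.
\end{equation}

For (a) and (b), label each point of $P^+$ by itself and each $y_j^*$ by $y_j$.
The edge lengths are unchanged, and \eqref{eqn:leadlead}--\eqref{eqn:line} are
the required bounds on the distances. For (c), label $y_{p+j+m}^*$ by $y_{p+m}$.
The required bound is \eqref{eqn:steps} when $m\geq-j$, and the second bound in
\eqref{eqn:line} when $m<-j$. Both edges have length $\mu\leq g(y_p)$.

Finally, \eqref{eqn:steps} and \eqref{eqn:lip} give
$l(m\mu)\leq l(|y_{p\pm m}-y_p|)+Q^{C_0}\kappa$ for $0<m\mu\leq\rho$. There are
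at most $2Q\rho$ such $m$, and $\sum_{m\mu>\rho}l(m\mu)=O(Q\rho^{-\delta})$.
Applying \eqref{eqn:slack} at $y_p$, we obtain $f(\mu)\geq1/Q-O(Q^{-2})$.
\fbox{}\\

It remains to connect the two leads and to check that the result is a path in
the SINR graph.

\medskip\noindent
{\bf Proof of Proposition \ref{prop:join}.}
Let $v_i'$ and $\mu_i$ be the point $y_p^*$ and the spacing $\mu$ of the lead at
$v_i$. In the polygonal line of Lemma \ref{lemma:corridor}, translate the two
vertices $v_i,c_i$ by $v_i'-v_i$, for $i=1,2$. No vertex moves by more than $2T$,
so property (a) persists with $L/2$ and $1/12$ in place of $L$ and $1/11$. Round
off each corner with a circular arc of radius $\sqrt L$, which only affects
points within $O(\sqrt L)$ of the corner. We obtain a curve $\Gamma$ from $v_1'$
to $v_2'$, of length of order $R$, whose two straight end pieces contain the
equally spaced parts of the leads. We need two facts about it.

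First, if two points of $\Gamma$ are at distance at most $\rho$, then the length
$s$ of the arc between them satisfies
\begin{equation}\label{eqn:chord}
s\leq2\rho,\qquad\textrm{and their distance is at least }s-\epsilon.
\end{equation}
Indeed, by property (a), they lie on a piece made of two adjacent sides and the
circular arc between them. If $s\geq\sqrt L$, then projection on the tangent at
the middle of that circular arc shows that their distance is at least
$s\sin(1/24)>\rho$. If $s<\sqrt L$, the bound on the curvature shows that it is
at least $s-s^3/(24L)$, and \eqref{eqn:chord} follows.

Secondly, let $u\in\Gamma$ be at arc length more than $\rho$ from both
endpoints. Then $B(u,\rho)$ contains no point of $P^+$ and no lead point
$y_j^*$ with $j<p$. Off the two straight end pieces, this follows from Lemma
\ref{lemma:corridor}(c). On the end piece at $v_i'$, write $u=v_i+h\nu+\xi$ with
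$\xi\perp\nu$, and put $r:=|c_i-v_i|\geq L$. Then $|\xi|\leq2T$ and
$T/2\leq h\leq r+2T$, so
\[
|u-c_i|^2\leq(r-T/2)^2+4T^2\leq(r-T/4)^2.
\]
By Lemma \ref{lemma:corridor}(b), $u$ is at distance at least $T/4$ from $P^+$.
Its height exceeds that of $v_i'$ by more than $\rho$, and the other lead is at
distance at least $L/2$. This proves the second fact.

We now place points on the part of $\Gamma$ between the last points of the two
leads. Take $n$ gaps in arithmetic progression from $\mu_1$ to $\mu_2$, with $n$
chosen so that their sum is within $Q$ of the length of this part. Add the same
amount $O(Q/n)$ to each gap to make the sum exact, and lay off the gaps by arc
length. Since $cR/Q\leq n\leq CRQ$, both this correction and the difference
between consecutive gaps are at most $R^{-1+o(1)}$. These points, the two leads
and $P^+$ form a doubly infinite path $\Pi$. It has at most $R^{1+o(1)}$ new
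vertices, all of which lie in $B_M$, where $M:=2000R$.

Every vertex of $\Pi$ in $B_{4M}$ fits a pattern. For the vertices listed in
Lemma \ref{lemma:lead} this is clear, because by the two facts above, none of
the points just placed is within distance $\rho$ of them. Any other such vertex
$u$ lies on $\Gamma$, at arc length more than $\rho$ from its endpoints. Choose
$\mu$ between $\mu_1$ and $\mu_2$ so that the gaps within $7Q\rho$ steps of $u$
differ from $\mu$ by at most $\epsilon$. All gaps exceed $1/(3Q)$, so a vertex
of $\Pi$ in $B(u,\rho)$ is $m\leq6Q\rho$ steps away from $u$. By
\eqref{eqn:chord}, its distance from $u$ is at least
$m\mu-(m+1)\epsilon\geq m\mu-\kappa$. Thus $u$ fits the length $\mu$ together
with the distances $\mu,\mu,2\mu,2\mu,\ldots$. This is a pattern, since
$\mu\geq1/(2Q)$, $l(\mu)\leq Q$, and $f(\mu)\geq1/(2Q)$ by Lemmas
\ref{lemma:unimodal} and \ref{lemma:lead}.

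Let $F:=(\eta\cap B_{4M})\setminus P^+$. Form $\eta'$ by deleting $F$ and adding
the new vertices of $\Pi$, and write $I'$ for the interference in $\eta'$. We
check \eqref{eqn:arrow} at each vertex $u$ of $\Pi$, for both of its neighbours
on $\Pi$.

Suppose first that $u\in B_{2M}$, and let $u$ fit the pattern $(g,(r_i))$. By
Definition \ref{def:fit}, a ball of radius $1$ contains at most $12Q+1$ vertices
of $\Pi\cap B_{4M}$. We split $I'(u)$ into the contributions from $B(u,\rho)$,
from the rest of $B_{4M}$, and from outside $B_{4M}$. By \eqref{eqn:lip} and
(A1),
\[
I'(u)\leq\sum_il(r_i)+CQ^{C_0+1}\rho^d\kappa+CQ\rho^{-\delta}
+\sum_{z\in\eta\setminus B_{4M}}l(|z|/2).
\]
The last sum is $O(R^{-\delta})$, so all three error terms are $O(Q^{-2})$. The
signal from either neighbour is at least $l(g)-Q^{C_0}\kappa$. The margin
$1/(2Q)$ of the pattern therefore gives \eqref{eqn:arrow} for large $R$.

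Suppose instead that $|u|>2M$. The edges of $\Pi$ at $u$ are edges of
$\CG(\eta)$, so it suffices to show that $I'(u)\leq I(u)$. By Lemma
\ref{lemma:Q}(ii), the ball of radius $R$ about $\frac32Mu/|u|$ contains at
least $c(R/Q)^d$ points of clumps. They have all been deleted, and each is
within distance $|u|-M$ of $u$. Each added point is at distance at least $|u|-M$
from $u$, and since $d\geq2$ there are fewer of these. Hence $I'(u)\leq I(u)$.

Fix a large $R$. We have shown that $\Pi$ is a path in $\CG(\eta')$. Now move the
added points slightly. By Lemma \ref{lemma:finite}, this cannot affect
\eqref{eqn:arrow} at vertices outside a fixed ball. The finitely many remaining
inequalities are strict and continuous in the positions. They therefore hold on
a non-empty open set of positions, on which we may take all points to be
distinct.
\fbox{}\\

\noindent
{\bf Proof of Theorem \ref{thm:unique}.}
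Suppose that with positive probability there are two infinite clusters. Choose a
ray in each, and let $\eta'$ be any of the modifications provided by Proposition
\ref{prop:join}. In $\CG(\eta')$, the tails of the two rays belong to one
cluster. By Lemma \ref{lemma:finite}, only finitely many edges are new. Removing
their endpoints leaves only edges of $\CG(\eta)$, and so puts the two tails in
different infinite components. This cluster therefore has at least two ends.
Since this happens for a non-empty open set of positions of the added points,
we have contradicted Theorem \ref{thm:ends} and Lemma \ref{lemma:null}.
\fbox{}\\

\noindent
{\bf Remark:} Assumption (A3) enters only through Lemma \ref{lemma:unimodal},
and may be replaced by the conclusion of that lemma. Without it, the set of
spacings with $f>0$ need not be an interval, and we do not know how to join two
rays whose spacings lie in different components. Unbounded support is what
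provides the margin in \eqref{eqn:slack}. If $l$ has bounded support, a vertex
of a ray may hear nothing except the rays, and then deleting the other points
gains nothing.\\

We finish with the continuity of $\theta$, for which we follow the argument of
van den Berg and Keane \cite{vdBK}.

\medskip\noindent
{\bf Proof of Theorem \ref{thm:cont}.}
Let $\CG_\gamma$ be the SINR graph on $\eta\cup\{o\}$ with interference factor
$\gamma$. It decreases as $\gamma$ grows. By the Mecke equation, translation
invariant almost sure properties of $\eta$ also hold for $\eta\cup\{o\}$. Fix
$\gamma\in(0,\gamma_c)$. By dominated convergence, it suffices to show that
almost surely, the finiteness or otherwise of the cluster of $o$ in
$\CG_{\gamma'}$ is the same for all $\gamma'$ near $\gamma$.

Almost surely, equality holds in \eqref{eqn:sinr} for no pair of points. This
follows from \eqref{eqn:anti}, together with the fact that $Z_j<0$ for $j>k$.
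Suppose that the cluster of $o$ in $\CG_\gamma$ is finite. Only finitely many
edges of $\CG_{\gamma/2}$ leave it, and each of them is absent from
$\CG_\gamma$ because of a strict inequality. So the cluster stays finite for
$\gamma'$ near $\gamma$.

Suppose that it is infinite, and fix $\gamma_1\in(\gamma,\gamma_c)$. By
ergodicity, $\CG_{\gamma_1}$ has an infinite cluster. By Theorem
\ref{thm:unique}, a finite path in $\CG_\gamma$ joins $o$ to that cluster. The
inequalities \eqref{eqn:sinr} along this path are strict, so the path is present
in $\CG_{\gamma'}$ for all $\gamma'$ near $\gamma$. If also
$\gamma'\leq\gamma_1$, then the cluster of $o$ in $\CG_{\gamma'}$ is infinite.
\fbox{}\\

\end{document}
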